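# Short-Range Repulsion and the Taxonomy of Electron Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron glasses are classified by the exponent in $\sigma_1\propto\omega^\alpha$ in the quantum limit. The value $\alpha=2$ is assigned to the Fermi glass and $\alpha=1$ to the Coulomb glass, whose linear law is attributed to the long range of the interaction. We prove that long range is not needed. For spinless electrons on a randomly doped lattice, an arbitrarily weak finite-range repulsion reaching two lattice spacings makes the octave-averaged Kubo conductivity at least $\omega\exp[-(\ln 1/\omega)^{1/2+o(1)}]$ at every low frequency and every doping. Below percolation we also prove the upper bound $C\omega(\omega+U_0)$, where $U_0$ is the interaction strength. The exponent there is at least 2 without interactions and exactly 1 with them. No pair or mean-field approximation is made.

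## 1. Introduction

Low-frequency absorption is one of the most direct probes of how interactions change a disordered insulator. Mott attributed it to resonant pairs of localized states, separated by a distance $r_\omega\sim\xi\ln(1/\omega)$, where $\xi$ is the localization length [1]. Shklovskii and Efros included the repulsion $U$ within a pair [2] and obtained, in $d$ dimensions,

$$\sigma_1(\omega)\propto \omega\,r_\omega^{d+1}\,[\hbar\omega+U(r_\omega)].\tag{1}$$

Up to logarithms, Eq. (1) is linear at low frequency for $U\propto1/r$. For an interaction of finite range, $U(r_\omega)$ eventually vanishes and Mott's quadratic law returns.

Armitage, Helgren and Grüner [3] observed both regimes in Si:P, as Lee and Stutzmann had in Si:B [4]. They proposed a taxonomy with $\alpha=2$ for the Fermi glass, $\alpha=1$ for the Coulomb glass and $\alpha=1/2$ for the quantum critical regime. Later work has found slightly superlinear exponents [5] and has refined the pair calculation near the crossover [6]. The assignment of the two insulating exponents still rests on counting pairs [7]. Mott's form has also been found to survive a local attraction [8].

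Less is known beyond the pair approximation. Klein, Lenoble and Müller proved an upper bound $C\omega^2\ln^{d+2}(1/\omega)$ for non-interacting localized electrons [9]. For short-range interactions at high temperature, Gopalakrishnan et al. argued that many-body resonances and rare regions give $1\le\alpha<2$ [10]. In their theory $\alpha\to2$ deep in the insulator, and $\alpha=1$ is reached only at the delocalization transition.

Here we determine $\alpha$ in the ground state of an interacting model. It equals 1, however weak the repulsion and however deep the insulator, in a situation where Eq. (1) gives 2. The absorbers are many-electron two-level systems. Their closest precursors are the bistable clusters used by Burin et al. to explain $1/f$ noise [11]. That a conservation law can slow a rare region more than exponentially is known from metallic ferromagnets [12].

## 2. Model

We set $\hbar$, $e$, $k_B$, the lattice spacing and the hopping amplitude to 1. Each site of $\mathbb Z^d$, $d\ge2$, is independently a donor with probability $x\in(0,1)$. Spinless electrons occupy the donors in a box of side $L$:

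$$H=-\sum_{\langle ij\rangle}(c_i^\dagger c_j+c_j^\dagger c_i)+\sum_i\varepsilon_in_i+H_{\rm int},\qquad H_{\rm int}=\sum_{i<j}U(i-j)\,n_in_j .\tag{2}$$

Energies are measured from the chemical potential, so the ground state is the lowest state over all particle numbers. We make two assumptions.

- The $\varepsilon_i$ are independent, with a density $\rho$ of bounded variation that is bounded away from zero near $\varepsilon=2$. Any Gaussian qualifies, as does the uniform distribution on $[-W,W]$ with $W>2$.
- $U(r)=U(-r)\ge0$ vanishes for $|r|>R$, where $R\ge2$ is an integer. We write $U_0=\sum_{r\ne0}U(r)$ and $u=U(2e_1)$.

The lower bounds require $u>0$. A Coulomb law cut off at $R$ is an example.

Let $X=\sum_i(i\cdot e_1)n_i$ be the dipole moment and $\omega_k=E_k-E_0$ the excitation energies. The Kubo conductivity and its octave average are

$$\sigma_1(\omega)=\frac{\pi}{L^d}\,\mathbb E\sum_{k\ne0}\omega_k|X_{k0}|^2\delta(\omega-\omega_k),\qquad \bar\sigma(\omega)=\frac1\omega\int_\omega^{2\omega}\sigma_1(\omega')\,d\omega' .\tag{3}$$

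The spectrum is almost surely simple, because its discriminant is a nonzero polynomial in the $\varepsilon_i$. Our upper bounds hold for all $L$, and our lower bounds for all $L$ sufficiently large given $\omega$. We put $\Lambda=\ln(1/\omega)$ and $\alpha=\lim_{\omega\to0}\ln\bar\sigma/\ln\omega$, with $L\to\infty$ taken first.

Linking donors at distance at most $R$ divides them into *clusters*. Both $H$ and $\sigma_1$ are sums over clusters. Below the percolation threshold $x_p$ of these links, the cluster size has an exponential tail [13].

## 3. Results

**Theorem 1.** *Let $u>0$. For every $x\in(0,1)$ there is a constant $C$ such that, for all sufficiently small $\omega$,*

$$\bar\sigma(\omega)\ge\omega\exp\!\big(-C\Lambda^{1/2}\ln^2\Lambda\big).\tag{4}$$

*The same bound holds at every temperature $T\le\omega$.*

**Theorem 2.** *Let $x<x_p$. There is a constant $C$, depending only on $d,x,R$ and $\rho$, such that for all $\omega>0$*

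$$\int_0^\omega\frac{\sigma_1(\omega')}{\omega'^2}\,d\omega'\le C\min(1,\omega+U_0),\qquad \bar\sigma(\omega)\le C\omega(\omega+U_0).\tag{5}$$

Below percolation, therefore, $\alpha=1$ for every $u>0$, while $\bar\sigma\le C\omega^2$ for $U=0$. The next result shows that the failure of Mott's law is not confined to isolated clusters.

**Theorem 3.** *Let $u>0$, let $x$ exceed the nearest-neighbour percolation threshold, and let $\rho$ be uniform on $[-W,W]$. Delete all finite clusters. There are constants $C$ and $W_0$, depending only on $d,x,R$, such that $\bar\sigma(\omega)\ge\omega^{1+C/\ln W}$ for $W\ge W_0$ and all sufficiently small $\omega$.*

For bosons we can also show that the power $1/2$ in Eq. (4) is exact.

**Theorem 4.** *Replace the electrons by hard-core bosons. If $u>0$, $x<x_p$ and $\rho$ has bounded support, then $\ln(\omega/\bar\sigma)=\Lambda^{1/2+o(1)}$.*

The lower bounds come from one construction. A *hairpin* is a path of $m=2\ell+1$ donors labelled $z=-\ell,\dots,\ell$. Site $0$ is at the origin, and site $z\ne0$ is at ${\rm sgn}(z)e_1+(|z|-1)e_2$. Hopping connects consecutive sites only, the sites $z$ and $-z$ repel with strength $u$, and $X=\sum_z{\rm sgn}(z)n_z$. For use in Theorem 3, we allow the leg $z>0$ to be prolonged by a *lead* of $O(\Lambda)$ sites with arbitrary fixed energies in $[4,W]$.

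**Proposition.** *Let $u>0$. For every small $\omega$ there is a hairpin with $m\le C\Lambda^{1/2}\ln\Lambda$ for which the following holds with probability at least $\omega\exp(-C\Lambda^{1/2}\ln^2\Lambda)$ over its $m$ site energies. The two lowest states satisfy*

$$1.1\,\omega\le E_1-E_0\le1.9\,\omega,\qquad |X_{10}|\ge1,$$

*and every other state, of any particle number, lies at least $1/\Lambda$ above them.*

The idea is to make $N$ electrons sit either all on one leg or all on the other. Tunnelling between these arrangements takes at least of order $N^2$ hops, although the hairpin has only about $N$ sites. We prove the Proposition in five steps.

**Step 1: orbitals.** Fix $\kappa\in(0,\frac12]$ such that $\rho\ge\rho_0>0$ on $[2-4\kappa,2+4\kappa]$. Let $N$ be a large integer and let $s$ be a real scale in $[s_0,s_1]$, where

$$s_0=\frac{100}{\kappa}\ln N,\qquad s_1=\frac{8C_1}{\kappa}\ln^2N,\qquad C_1=\frac{10^4}{\kappa}.$$

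Take $\ell=\lceil(12N+6)s_1\rceil$, so that $m=O(N\ln^2N)\le N^2$. We write $\mathcal E$ for any number, vector or operator of norm $O(N^{-50})$. The errors below are multiples of $e^{-\kappa s}\le N^{-100}$ by low powers of $N$, and so are of this size.

For $j=1,\dots,2N$, define *core* $j$ and *cell* $j$ as the closed real intervals of half-widths $4s$ and $5s$ centred at $z=(-1)^j6js$. Odd cells lie on one leg and even cells on the other. Cells are separated along the path by at least $2s>R$. Cores $j$ and $j+1$ face each other over a length $2s$. We label the sites in no cell by "out".

Let $r(z)$ be the distance along the path from $z$ to the nearest core. Define

$$g(z)=e^{-\kappa r(z)},\qquad v(z)=\frac{g(z+1)+g(z-1)}{g(z)} .$$

Then $2e^{-\kappa}\le v\le2e^\kappa<4$. Where $r\ge1$, one neighbour is a full step nearer to a core, so $v\ge2\cosh\kappa$.

Let $h$ be the one-electron Hamiltonian with potential $v$. Define orbitals $\varphi_j$ proportional to $g-e^{-\kappa s}$ on cell $j$ and zero elsewhere. They are nonnegative, orthonormal and continuous in $s$. They satisfy $h\varphi_j=\mathcal E$, and $\varphi_j^2\ge1/(11s)$ on core $j$. Put $Q=1-\sum_j|\varphi_j\rangle\langle\varphi_j|$. We claim that

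$$h\ge cs^{-2}Q+\tfrac12(\cosh\kappa-1)\,1_{\rm out}+\mathcal E.\tag{6}$$

For any positive $\gamma$ on $\mathbb Z$, and any $f$ on the path extended by zero,

$$\langle f,hf\rangle=\sum_z\gamma(z)\gamma(z+1)\left|\frac{f(z+1)}{\gamma(z+1)}-\frac{f(z)}{\gamma(z)}\right|^2+\sum_z\frac{(h\gamma)(z)}{\gamma(z)}|f(z)|^2,$$

where $h\gamma$ is computed on $\mathbb Z$.

First take $\gamma=g+e^{-\kappa s}$, for which $h\gamma=(v-2)e^{-\kappa s}$. The ratio $h\gamma/\gamma$ is $\mathcal E$ for $r<1$, nonnegative for $r\ge1$, and at least $\cosh\kappa-1$ outside the cells. Hence $h\ge(\cosh\kappa-1)1_{\rm out}+\mathcal E$.

Next take $\gamma=g$, for which $h\gamma=0$. Let $\|f\|=1$ and let $f_j$ be the value of $f$ at one site of core $j$. Form $f'$ by subtracting $f_j(g-e^{-\kappa s})$ from $f$ on each cell $j$. The region $r<1$ consists of intervals of length $O(s)$ on which $g\ge e^{-\kappa}$. Summing the differences of $f/g$ along each interval and using Cauchy–Schwarz gives

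$$\sum_{r<1}|f'|^2\le Cs^2\langle f,hf\rangle+\mathcal E .$$

Since $h\ge v-2$, we also have

$$2(\cosh\kappa-1)\sum_{r\ge1}|f'|^2\le\langle f',hf'\rangle+2\sum_{r<1}|f'|^2 ,$$

and $\langle f',hf'\rangle=\langle f,hf\rangle+\mathcal E$. Thus $\|Qf\|^2\le\|f'\|^2\le Cs^2\langle f,hf\rangle+\mathcal E$. Averaging the two bounds on $h$ proves Eq. (6).

If a lead is present, replacing $v$ by the actual lead energies only increases $h$ and leaves $h\varphi_j$ unchanged.

**Step 2: two ground states.** Let $d_j$ annihilate an electron in $\varphi_j$, and put $\nu_j=d_j^\dagger d_j$. Let $\hat N_Q$ and $\hat N_{\rm out}$ count the electrons in the ranges of $Q$ and $1_{\rm out}$. For $z$ in cell $j$ we have $c_z=\varphi_j(z)d_j+q_z$, where $q_z=\sum_{z'}Q_{zz'}c_{z'}$ and $\sum_zq_z^\dagger q_z=\hat N_Q$.

For each $j<2N$, pick $z$ in core $j$ with $-z$ in core $j+1$. Then

$$\varphi_j(z)\varphi_{j+1}(-z)\,d_jd_{j+1}=c_zc_{-z}-c_zq_{-z}+\varphi_{j+1}(-z)\,d_{j+1}q_z .$$

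Apply this to any vector, take squared norms and sum over $j$. The chosen sites are all distinct, so

$$\sum_j\nu_j\nu_{j+1}\le3(11s)^2\big(H_{\rm int}/u+\hat N_Q\big).\tag{7}$$

Let $\theta_j(z)=\max(0,1-{\rm dist}(z,\text{cell }j))$, and choose the hairpin energies

$$\varepsilon^s_z=v(z)-\frac1N\sum_{j=1}^{2N-1}\big(\theta_j(z)+\theta_{j+1}(z)\big).$$

Call the resulting many-body Hamiltonian, plus the constant $(2N-1)/N$, $H_s$. Each $\varphi_j$ is an eigenvector of the added potential. That potential therefore contributes at least $-N^{-1}[\sum_j(\nu_j+\nu_{j+1})+2\hat N_Q]$.

Since $s$ grows only logarithmically, Eq. (7) gives, for large $N$,

$$cs^{-2}\hat N_Q+H_{\rm int}\ge N^{-1}\Big[3\hat N_Q+2\sum_j\nu_j\nu_{j+1}\Big].$$

This is the only use of $u>0$, and the size of $u$ affects only how large $N$ must be. Combining these estimates with Eq. (6),

$$H_s\ge\frac1N\Big[\hat N_Q+\sum_{j=1}^{2N-1}(1-\nu_j-\nu_{j+1})^2\Big]+\tfrac12(\cosh\kappa-1)\hat N_{\rm out}+\mathcal E.\tag{8}$$

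The bracket has nonnegative integer eigenvalues. In the whole Fock space it vanishes on just two states: $\Phi_A$, with the $N$ odd orbitals filled, and $\Phi_B$, with the $N$ even orbitals filled. Let $P_0$ project on these states. No two electrons interact in either of them, so $H_sP_0=\mathcal E$. Their dipole moments are exactly $-N$ and $N$.

**Step 3: tunnelling is slow.** We use a many-body version of the Combes–Thomas method [14]. Let $a(z)$ increase by $\kappa/2$ across each bond with both ends outside the cells, and be constant across all other bonds. Put $F=\sum_za(z)n_z$.

The states $\Phi_{A,B}$ are eigenvectors of $F$, with eigenvalues $F_{A,B}$. In path order, the $i$-th odd cell and the $i$-th even cell are separated by $N$ gaps. Each gap contains at least $s$ of the weighted bonds. Hence

$$F_B-F_A\ge\kappa N^2s/2 .$$

The operator $e^FH_se^{-F}-H_s$ contains only hopping outside the cells, so it and its adjoint annihilate $\Phi_{A,B}$. Its Hermitian part is at least

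$$-2\big(\cosh\tfrac\kappa2-1\big)\hat N_{\rm out}\ge-\tfrac12(\cosh\kappa-1)\hat N_{\rm out}.$$

By Eq. (8), $e^FH_se^{-F}$ is therefore block diagonal up to $\mathcal E$. Its $P_0$ block is zero, and its other block has Hermitian part at least $3/(4N)$. The same is true of $H_s$.

Now perturb the hairpin energies:

$$H=H_s+Y,\qquad Y=\sum_{|z|\le\ell}(w_z+\lambda\,{\rm sgn}\,z)\,n_z,\qquad w_1=0 .$$

We allow complex $w_z$ and $\lambda$ of modulus at most $\eta=N^{-10}$, so that $\|Y\|\le2N^{-8}$. On the circle $|\zeta|=1/(2N)$, the resolvents of both $H$ and $e^FHe^{-F}$ have norm at most $8N$. Consequently

$$|\langle\Phi_B,(H-\zeta)^{-1}\Phi_A\rangle|\le8N\,e^{-\kappa N^2s/2}.\tag{9}$$

The contour integral of the resolvent defines a projector $P$ of rank two, with $\|P-P_0\|=O(N^{-7})$. For real parameters, $P$ projects on the two lowest levels, and all other levels are at least $1/(3N)$ higher.

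Define symmetric $2\times2$ matrices, analytic in $(\lambda,w)$, by

$$S=P_0PP_0,\qquad S^{-1/2}(P_0HPP_0)S^{-1/2}=\bar E+\begin{pmatrix}-D&\Delta\\ \Delta&D\end{pmatrix}.\tag{10}$$

For real parameters, the second matrix represents $H$ exactly in the orthonormal basis $\tilde\Phi_{A,B}=PS^{-1/2}\Phi_{A,B}$. The splitting is $2\sqrt{D^2+\Delta^2}$.

Equation (9) bounds the off-diagonal entries of $S$ and $P_0HPP_0$. It also bounds those of $S^{-1/2}$, through the power series in $S-1$. Moreover $P_0H=P_0Y+\mathcal E$, so the second matrix in Eq. (10) equals $P_0YP_0+O(N^{-15})$. We obtain

$$|\Delta|\le Ce^{-\kappa N^2s/2},\qquad |D-N\lambda|\le N\|w\|_\infty+O(N^{-15}).\tag{11}$$

For $\|w\|_\infty\le\eta/4$, Rouché's theorem gives a unique simple root $\lambda_s(w)$ of $D=0$ in $|\lambda|<\eta/2$. This root is analytic in $w$, real for real $w$, and continuous in $(s,w)$. Let $\Delta_s(w)$ be the value of $\Delta$ there.

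**Step 4: tunnelling is not too slow.** Take $s=s_0$, $w=0$ and $\lambda=\lambda_s(0)$. Then $\psi=(\tilde\Phi_A-\tilde\Phi_B)/\sqrt2$ is an eigenvector with energy at most $E_0+2|\Delta|$.

Order the electrons along the path. In the basis of configurations $\mathbf z$, every hop then has matrix element $-1$, and $\Phi_{A,B}$ have nonnegative amplitudes. Each of these two states involves at most $2^m$ configurations. Since $\langle\Phi_A,\psi\rangle\ge\frac12$ and $\langle\Phi_B,\psi\rangle\le-\frac12$, their supports contain configurations with

$$\psi(\mathbf z_A)\ge2^{-m/2-1},\qquad \psi(\mathbf z_B)\le-2^{-m/2-1}.$$

These configurations are joined by $k\le25N^2s_0$ hops.

In the $N$-electron sector, put $G=1-(H-E_0)/M$ with $M=N^3$. This matrix has nonnegative entries and spectrum in $[0,1]$. By the Perron–Frobenius theorem, the ground state $\psi_0$ is strictly positive. Expanding the square and using $G\psi_0=\psi_0$ shows that

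$$1-\langle\psi,G^k\psi\rangle=\frac12\sum_{\mathbf z,\mathbf z'}G^k(\mathbf z,\mathbf z')\,\psi_0(\mathbf z)\psi_0(\mathbf z')\left[\frac{\psi(\mathbf z)}{\psi_0(\mathbf z)}-\frac{\psi(\mathbf z')}{\psi_0(\mathbf z')}\right]^2.\tag{12}$$

The left side is at most $2k|\Delta|/M$. On the right, the pair $\mathbf z_A,\mathbf z_B$ alone contributes at least $4M^{-k}|\psi(\mathbf z_A)\psi(\mathbf z_B)|\ge2^{-m}M^{-k}$. Hence, for large $N$,

$$|\Delta_{s_0}(0)|\ge\exp(-C_1N^2\ln^2N).\tag{13}$$

**Step 5: tuning to a given frequency.** Let $N$ be the largest integer with $C_1N^2\ln^2N\le\Lambda$. Consider the maximum of $|\Delta_s|$ on the real cube $\|w\|_\infty\le\eta'=\eta/16$. By Eq. (13) it is at least $\omega$ at $s=s_0$. By Eq. (11) it is at most $C\omega^2$ at $s=s_1$. By continuity we can fix an $s$ at which it equals $0.9\,\omega$.

We next show that $|\Delta_s|$ stays near this maximum on a set that is not too small. As a function of one $w_z$, with the others fixed in the cube, $\Delta_s$ is analytic and bounded by 1 for $|w_z|\le4\eta'$. Its Taylor polynomial of degree $p=\lceil2\Lambda\rceil$ approximates it within $2^{-p}\le\omega$ for $|w_z|\le2\eta'$.

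Markov's inequality states that a polynomial of degree $p$ bounded by $2\omega$ on $[-\eta',\eta']$ has derivative at most $2\omega p^2/\eta'$ there. Cauchy's estimate bounds the derivative of the remainder by $\omega/\eta'$. Thus

$$|\partial\Delta_s/\partial w_z|\le3p^2\omega/\eta'$$

throughout the cube. It follows that $0.6\,\omega\le|\Delta_s|\le0.9\,\omega$ on a subcube of side $\eta'/(10p^2m)$.

For $w$ in this subcube, let $\lambda$ range over the real interval $|\lambda-\lambda_s(w)|\le\omega N^{-4}$. By Eq. (11) and Cauchy's estimate, $D$ and $\Delta$ change by only $O(\omega/N^2)$. The splitting therefore lies in $[1.1\,\omega,1.9\,\omega]$. In the basis $\tilde\Phi_{A,B}$ we have $X={\rm diag}(-N,N)+O(N^{-6})$, so

$$|X_{10}|=\frac{N|\Delta|}{\sqrt{D^2+\Delta^2}}+o(1)\ge1 .$$

The other levels are higher by at least $1/(3N)\ge1/\Lambda$.

The map from $(\lambda,w)$ to the site energies has unit Jacobian, and $\rho\ge\rho_0$ at all the energies used. The probability of this set is thus at least

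$$\rho_0^{\,m}\left(\frac{\eta'}{10p^2m}\right)^{m-1}\frac{2\omega}{N^4}\ \ge\ \omega\,e^{-CN\ln^3N}\ \ge\ \omega\,e^{-C\Lambda^{1/2}\ln^2\Lambda}.$$

This proves the Proposition. ∎

**Proof of Theorem 1.** A given translate of the hairpin is an isolated cluster with probability at least $e^{-Cm}$. When its energies are as in the Proposition, it adds at least $\pi\omega$ to $L^d\int_\omega^{2\omega}\sigma_1$. All other clusters contribute nonnegatively. Summing over translates gives Eq. (4).

At $0<T\le\omega$, the line is multiplied by the population difference of its two levels. The other levels have total weight at most $2^me^{-1/(\Lambda\omega)}$. The difference is therefore at least $\tanh(0.55)-o(1)$. ∎

**Proof of Theorem 2.** We average over site energies, in the spirit of Wegner's estimate [15]. Consider a cluster of $m\ge2$ sites. Moving the origin into the cluster does not change $X_{k0}$, so

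$$|X_{k0}|^2\le R^2m^3\sum_i|(n_i)_{k0}|^2 .$$

Fix a particle number $0<N<m$. Let $\chi_i=\sum_{k\ne0}|(n_i)_{k0}|^2/\omega_k$, computed in the lowest state of that sector. Perturbation theory gives $2\chi_i=-\partial\langle n_i\rangle/\partial\varepsilon_i$. The occupation is nonincreasing in $\varepsilon_i$ and lies in $[0,1]$, so

$$\int\chi_i\,d\varepsilon_i\le\tfrac12 .\tag{14}$$

After summing over $i$ and $N$, the cluster contributes at most $Cm^5$ to $L^d\int_0^\infty\sigma_1/\omega'^2$.

To gain the factor $\omega+U_0$, shift all the site energies by $\mu$. This changes neither $\chi_i$ nor the excitation energies within a sector. Let $\epsilon_1\le\dots\le\epsilon_m$ be the one-electron levels before the shift. Since $0\le H_{\rm int}\le mU_0$, the min-max principle gives two conditions:

- If the sector has an excitation of energy at most $\omega$, then $\epsilon_{N+1}-\epsilon_N\le\omega+mU_0$.
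- If the sector contains the overall ground state, then $-\epsilon_{N+1}-mU_0\le\mu\le-\epsilon_N+mU_0$.

Both hold only for $\mu$ in an interval of length at most $\omega+3mU_0$.

Choose $j\ne i$ and use coordinates $\varepsilon_l=y_l+\mu$ with $y_j=0$. The joint density is at most $\|\rho\|_\infty J(y)$, where

$$J(y)=\sup_\mu\prod_{l\ne i}\rho(y_l+\mu)$$

depends on neither $\mu$ nor $y_i$. For smooth $\rho$, bounding the supremum by the integral of the absolute $\mu$-derivative gives $\int J\prod_{l\ne i,j}dy_l\le m\|\rho'\|_1$.

Now integrate first over $\mu$, then over $y_i$ using Eq. (14), and then over the rest. The mean of $\chi_i$ on the event that both conditions hold is at most

$$\tfrac12m\,\|\rho\|_\infty\|\rho'\|_1\,(\omega+3mU_0).$$

Mollification and Fatou's lemma extend this to densities of bounded variation. The cluster thus contributes at most $Cm^7(\omega+U_0)$ to $L^d\int_0^\omega\sigma_1/\omega'^2$.

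All moments of the cluster size are finite for $x<x_p$, which proves the first part of Eq. (5). The second follows from $\bar\sigma(\omega)\le4\omega\int_0^{2\omega}\sigma_1/\omega'^2$. ∎

**Proof of Theorem 3.** Prolong a hairpin by $2b$ donors with energies in $[W/2,W]$, where $W\ge8$ and $b=R+\lceil16\Lambda/\ln(W/4)\rceil$. Require the end of this lead to be joined to infinity by donors in the half-space beyond it. This has a fixed positive probability, because a half-space percolates whenever the full lattice is supercritical [16]. Outside that half-space, require all other sites within distance $R$ of the structure to be vacant.

Let $\Gamma$ be the hairpin together with the first half of the lead. Require the event of the Proposition for $\Gamma$, and denote its two lowest states by $|0\rangle,|1\rangle$ and their splitting by $E$. We use only positions on a grid of spacing about $\Lambda^2$, so that different structures are far apart. Their number $\mathcal N$ satisfies

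$$\mathbb E\,\mathcal N/L^d\ge\omega^{1+o(1)}e^{-Cb}\ge\omega^{1+C/\ln W}.\tag{15}$$

*The middle of the lead is almost empty.* Consider the full ground state $\Psi$ with Hamiltonian $H$, or either of $|0\rangle,|1\rangle$ with Hamiltonian $H_\Gamma$. Removing an electron from these states cannot lower the energy, so $\langle c_i^\dagger[H,c_i]\rangle\ge0$. Since $U\ge0$, this implies

$$\varepsilon_i\langle n_i\rangle^{1/2}\le\sum_{j\sim i}\langle n_j\rangle^{1/2},$$

where the sum is over nearest neighbours. Iterating along the lead gives $\langle n_i\rangle^{1/2}\le(4/W)^{b-R}\le\omega^{16}$ within distance $R$ of its midpoint.

Let $V$ be the coupling of $\Gamma$ to the rest of the system. It annihilates any state in which these middle sites are empty. Put $A=|1\rangle\langle0|$. Then

$$[H,A]=EA+B,\qquad B=[V,A],\qquad \|B\Psi\|+\|B^\dagger\Psi\|\le C\omega^{16}.$$

Replacing the reduced state of $\Gamma$ in $\Psi$ by $|0\rangle$ cannot lower the energy, and $\langle V\rangle=O(\omega^{16})$ both before and after. Hence $\Gamma$ is in the state $|0\rangle$ with probability $1-O(\omega^{15})$.

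*The line appears in the total conductivity.* Use Bogoliubov's semidefinite inner product and its norm,

$$(O,O')=\langle\Psi,[O^\dagger,[H,O']]\Psi\rangle,\qquad \|O\|_*^2=(O,O).$$

It identifies $O$ with the vector whose components are $\sqrt{\omega_k}\,O_{k0}$ and $\sqrt{\omega_k}\,O_{0k}$. The map $[H,\cdot\,]$ multiplies these by $\omega_k$ and $-\omega_k$. Let $I$ be its spectral projector for $[\omega,2\omega]$. Then

$$\bar\sigma=\frac{\pi\,\mathbb E\|IX\|_*^2}{\omega L^d},$$

and the f-sum rule gives $\|X\|_*^2\le CL^d$.

The commutators $[H,B]$, $[X,A]$ and $[X,B]$ are local, with norms bounded by powers of $\Lambda$. With a suitable sign for $|1\rangle$, the preceding estimates give

$$\|A\|_*^2\le2\omega,\qquad \|B\|_*\le\omega^7,\qquad (X,A)=E\langle0|X|1\rangle+o(\omega)\ge\omega/2 .$$

The operators $A$ and $B$ of one structure are orthogonal to those of any other, because the double commutators vanish.

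Let $Z$ be the sum of the $\mathcal N$ operators $A$. Sort them by $E$ into at most $\omega^{-6}$ bins of width $\omega^7$. For a bin with $\mathcal N'$ members, sum $Z'$ and a representative energy $E'$, orthogonality gives

$$\|[H,Z']-E'Z'\|_*\le C\omega^7\sqrt{\mathcal N'}.$$

Since $E'$ is at least $0.1\,\omega$ from the ends of the octave, $\|(1-I)Z'\|_*\le C\omega^6\sqrt{\mathcal N'}$. Summing over bins, $\|(1-I)Z\|_*\le C\omega^3\sqrt{\mathcal N}$. Therefore

$$\tfrac12\omega\mathcal N\le(X,Z)\le\|IX\|_*\sqrt{2\omega\mathcal N}+C\omega^3\sqrt{L^d\mathcal N}.$$

This yields $\bar\sigma\ge c\,\mathbb E\mathcal N/L^d-C\omega^4$. For large $W$, Eq. (15) completes the proof. ∎

**Proof of Theorem 4.** On a path, hard-core bosons and spinless fermions have identical matrices for $H$ and $X$. Equation (4) therefore holds for bosons.

For the upper bound, take a cluster of $m$ sites and fix the particle number on each piece connected by hopping. The operator $X$ preserves these numbers. Any two configurations in such a sector are joined by at most $k=m^2$ hops.

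Define $G$ as in Step 4, with $M=Cm$ large enough that its diagonal entries are at least $1/2$. Every entry of $G^k$ is then at least $M^{-k}$. For a normalized excited state $\psi\perp\psi_0$, the right side of Eq. (12) is at least $M^{-k}$, because $\psi_0\ge\psi_0^2$. Every excitation energy in the sector is thus at least

$$M^{1-k}/k\ge\exp(-Cm^2\ln m).$$

Only clusters with $m\ge c(\Lambda/\ln\Lambda)^{1/2}$ can therefore absorb below $2\omega$. By Eq. (14), each contributes at most $C\omega m^5$ to $L^d\bar\sigma$. The exponential tail of the cluster size gives

$$\bar\sigma\le C\omega\exp\!\big[-c(\Lambda/\ln\Lambda)^{1/2}\big].$$

Together with Eq. (4), this proves the theorem. ∎

## 4. Discussion

The second power of $\omega$ in Mott's law arises because the two levels of a pair must straddle the chemical potential. In Eq. (1), the long-range repulsion widens this window from $\omega$ to $\omega+U(r_\omega)$. In our construction a chain of short-range repulsions does the same job, since adding or removing an electron costs at least $1/\Lambda\gg\omega$.

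The price is that the chain is rare, with probability about $e^{-N}$. If its splitting were also exponential in $N$, it would give a nonuniversal exponent, as the rare regions of Ref. [10] do. Because every electron must travel around the hairpin, the splitting is instead about $e^{-N^2}$. The rarity then costs less than any power of $\omega$.

Below percolation, the insulating part of the taxonomy changes as follows.

| Interaction | $\alpha$ from Eq. (1) | Proved for Eq. (2) |
|---|---|---|
| None | 2 | $\bar\sigma\le C\omega^2$ |
| Finite range, any $u>0$ | 2 | $\alpha=1$ |

Reference [3] singled out the Coulomb glass as a system that never returns to non-interacting behaviour at low energy. Our results show that this property survives complete screening. The quadratic bound holds for $\omega\gtrsim U_0$ by Theorem 2, but it fails at low enough frequency by Theorem 1. An asymptotically linear conductivity therefore does not by itself imply an unscreened interaction.

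The results have definite limits. They are asymptotic, and for weak repulsion the frequencies at which the lower bounds apply are extremely small. We do not claim that hairpins account for the measured magnitude in Si:P, and we have not explained the sharpness of the observed crossover. The proofs use the finite ranges of both hopping and interaction, and they do not cover spin or an uncut $1/r$ law. Above percolation we have only lower bounds.

## 5. Conclusion

We have determined the low-frequency exponent of an interacting electron glass directly from the many-body Kubo formula. On a randomly doped lattice, an arbitrarily weak repulsion reaching two lattice spacings produces a conductivity of at least $\omega^{1+o(1)}$. Below percolation the exponent is exactly 1, and at strong disorder Mott's law also fails on the infinite cluster alone. The linear class of the taxonomy thus contains short-range systems that the pair approximation assigns to the Fermi glass.
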